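\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm.main}}
\newtheorem*{thmB}{Theorem \ref{thm.odd}}
\newtheorem*{nonum}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Ergodic Measures in Orbit Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of A.~Katok, a minimal translation flow in genus $g$ has at most $g$ ergodic measures. M.~Bestvina, J.~Chaika and S.~Hensel asked for the corresponding number in an arbitrary $\mathrm{GL}(2,\RR)$-orbit closure, counting only measures whose classes are tangent to the orbit closure. We prove that in every orbit closure of rank $r$, the largest number of mutually singular tangent measures is exactly $r$. The proof renews the cylinders of a Lagrangian periodic surface one family at a time. As a corollary, we obtain the maximal number of ergodic measures in every component of every stratum of quadratic differentials. We then show that the $r$ measures cannot always be chosen ergodic: for each $r\geq2$ there is an orbit closure of rank $r$ in which, whenever there are $r$ such measures, no ergodic measure is tangent.
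\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The vertical flow of a translation surface can be minimal without being uniquely ergodic \cite{Kea77}. Katok \cite{Kat} proved that in genus $g$ it has at most $g$ ergodic measures, and Sataev \cite{Sat} showed that $g$ is attained. In \cite{F11}, Fickenscher assembles from blocks a self-inverse permutation in every Rauzy class. With unit lengths its suspension is periodic, and the closed leaves span a Lagrangian subspace of homology, with one basis vector for each transposed pair of letters. The later version \cite{F14} uses such permutations to reach Katok's bound in every Rauzy class. For non-orientable foliations, Gabai \cite{Gab} constructed $3g-3$ ergodic measures, and Bestvina, Chaika and Hensel \cite{BCH} treated each stratum.

Strata are the simplest $\mathrm{GL}(2,\RR)$-orbit closures. Let $\MMM$ be any orbit closure. An invariant measure of the vertical flow on $X\in\MMM$ is \term{tangent} if its cohomology class lies in the tangent space of $\MMM$. Let $e(\MMM)$ be the largest number of tangent ergodic probability measures of a minimal vertical flow in $\MMM$. Two questions arise, the first of which is posed in \cite{BCH}:
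\begin{enumerate}
\item What is $e(\MMM)$?
\item Is it the rank of $\MMM$, as it is for strata of Abelian differentials?
\end{enumerate}
If ergodicity is understood relative to $\MMM$, meaning extremality among the tangent measures, then the rank can be reached in every orbit closure.

\begin{thmA}
Let $\MMM$ have rank $r$. A minimal vertical flow in $\MMM$ has at most $r$ mutually singular tangent probability measures. For a dense set of surfaces in $\MMM$, the vertical flow is minimal and its tangent probability measures form a simplex with $r$ mutually singular vertices.
\end{thmA}

We follow the idea of \cite{F11}, which is to look for periodic surfaces whose closed leaves span a Lagrangian subspace. Orbit closures are not classified, so explicit blocks are unavailable. In Section \ref{chap.main}, the transposed pairs are replaced by families of cylinders that we call \term{packets}. Changing one family at a time goes back to \cite{Kea77} and \cite{Gab}. What keeps the process inside $\MMM$ is that widening a packet amounts to shearing an auxiliary translation surface.

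For ergodicity in the usual sense, the answer to the second question is no.

\begin{thmB}
Let $\MMM$ be the locus of orientation double covers of a component of $\QQQ(a,b)$, where $a,b\geq-1$ are odd and $a+b=4r-4$ with $r\geq2$. Then $\MMM$ has rank $r$. If a minimal vertical flow in $\MMM$ has $r$ mutually singular tangent measures, then it has exactly $2r$ ergodic probability measures, and none of them is tangent.
\end{thmB}

Thus $e(\MMM)$ is not a function of the rank. In genus $g$ we obtain $\max\{1,2r-g\}\leq e(\MMM)\leq r$, and the upper bound fails to be attained for some $\MMM$ of every rank $r\geq 2$. We do not find a formula for $e(\MMM)$ that is valid for all $\MMM$, so that part of the first question remains open.

\subsection{Interval Exchanges and Suspensions}\label{sec.IET}

Let $X$ be a translation surface and $\Sigma$ a nonempty finite set containing its zeros. After a shear $(x,y)\mapsto(x,y+sx)$, which does not change the vertical foliation, we may assume that $X$ has no horizontal saddle connections. Choose a horizontal segment $I$ that starts in $\Sigma$ and crosses every vertical leaf and vertical saddle connection. Shorten it so that it ends at the first hit of a vertical separatrix and still has this property. Then $X$ is a union of zippered rectangles \cite{Vee}, indexed by an alphabet $\AAA$ of $d$ letters.

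Giving the rectangles arbitrary widths $\lambda\in\RR_+^\AAA$ produces a surface $X_\lambda$ in the same stratum. Its return map to $I$ is an interval exchange $T_\lambda$. The widths are the real parts of period coordinates, so we identify $\RR^\AAA$ with $H^1(X,\Sigma;\RR)$. The imaginary part $\tau$ is the same for all $X_\lambda$. Let $p:\RR^\AAA\to H^1(X;\RR)$ be the projection, and let $\pair xy$ be the symplectic pairing of $p(x)$ and $p(y)$.

A vertical segment \term{reads} the word of rectangles that it traverses. For a word $c$, let $|c|$ be its length and $[c]\in\RR^\AAA$ its vector of letter counts. We use the following standard facts.
\begin{itemize}
\item If the leaves of a cylinder $C$ read the cyclic word $c_C$, then $\pair{[c_C]}{\cdot}$ evaluates cohomology classes on its core, up to a universal sign. The vectors $[c_C]$ of distinct vertical cylinders are linearly independent.
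\item If $C$ is vertical or nearly vertical, then $X_{\lambda+t[c_C]}$ is obtained from $X_\lambda$ by \term{widening} $C$: we cut along its core and insert a cylinder of horizontal width $t$.
\item Itineraries push Lebesgue measure on $I$ forward to a measure $P_\lambda$ on $\AAA^\NN$. It is homogeneous in $\lambda$ and extends continuously to $\lambda\geq0$. A word \term{occurs} if it has positive $P_\lambda$-measure.
\item For each $n$ there is $R_n$ such that, if $X_\lambda$ has no vertical saddle connection of length at most $R_n$, then $(d-1)n+1$ words of length $n$ occur. If this count holds for every $n$, then $T_\lambda$ satisfies the Keane condition and is minimal \cite{Kea75}.
\end{itemize}

\subsection{Invariant Measures}

An invariant measure $\mu$ of the vertical flow induces a transverse measure, and hence a class $[\mu]\in H^1(X,\Sigma;\RR)$. Its coordinates are the transverse masses of the bases of the rectangles.

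\begin{nonum}[A. Katok \cite{Kat}]
If the vertical flow is minimal, then $\mu\mapsto p[\mu]$ is injective on finite invariant measures, and its image spans an isotropic subspace.
\end{nonum}

In particular, mutually singular invariant measures have linearly independent classes. We also need directions of both extreme kinds.

\begin{nonum}[H. Masur \cite{Mas}; S. Kerckhoff, H. Masur and J. Smillie \cite{KMS}]
On every translation surface, the directions containing a closed regular leaf are dense, and almost every direction is uniquely ergodic.
\end{nonum}

\subsection{Orbit Closures}\label{sec.orbit}

By \cite{EM,EMM}, an orbit closure $\MMM$ is an immersed submanifold, given in period coordinates by $V\oplus iV$ for a real subspace $V\subseteq H^1(X,\Sigma;\RR)$. At a point of self-intersection we fix one branch. If $X_\lambda\in\MMM$, then $\lambda,\tau\in V$, and $X_{\lambda'}\in\MMM$ for all positive $\lambda'\in V$. The space $p(V)$ is symplectic \cite{AEM}, and half its dimension is the \term{rank} of $\MMM$.

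Precisely, $\mu$ is tangent if $p[\mu]\in p(V)$. The measures that we construct satisfy the stronger condition $[\mu]\in V$, so the bounds on $e(\MMM)$ hold with either definition.

Two vertical cylinders are \term{equivalent} if their cores define proportional functionals on $V$. Evaluating on $\tau$ shows that the constant of proportionality is positive.

\begin{nonum}[A. Wright {\cite[Theorems 1.1 and 1.10]{Wri}}]
If $C$ ranges over an equivalence class of vertical cylinders, of widths $w_C$, then $\sum w_C[c_C]\in V$. If $\MMM$ has rank $r$, then some surface in $\MMM$ has $r$ vertical cylinders whose functionals on $V$ are linearly independent.
\end{nonum}

\begin{nonum}[J. Smillie and B. Weiss \cite{SW}]
The closure of the orbit of any surface under the shears $(x,y)\mapsto(x,y+sx)$ contains a vertically periodic surface.
\end{nonum}

\begin{nonum}[A. Eskin, M. Mirzakhani and A. Mohammadi {\cite[Theorem 2.1 and Proposition 2.16]{EMM}}]
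A stratum contains only countably many orbit closures. The orbit of a surface under the upper, or the lower, triangular subgroup of $\mathrm{SL}(2,\RR)$ has the same closure as its $\mathrm{SL}(2,\RR)$-orbit.
\end{nonum}

\section{Tangent Measures in Every Orbit Closure}\label{chap.main}

\begin{thm}[Main Result]\label{thm.main}
Let $\MMM$ have rank $r$. A minimal vertical flow in $\MMM$ has at most $r$ mutually singular tangent probability measures. For a dense set of surfaces in $\MMM$, the vertical flow is minimal and its tangent probability measures form a simplex with $r$ mutually singular vertices.
\end{thm}

The first claim follows from Katok's theorem, since an isotropic subspace of $p(V)$ has dimension at most $r$. We prove the second in Section \ref{sec.limit}, using Lemmas \ref{lem.periodic}, \ref{lem.renew} and \ref{lem.words}. The surfaces constructed there have no vertical saddle connections.

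\begin{corollary}\label{cor.bounds}
If $\MMM$ has rank $r$ and genus $g$, then $\max\{1,2r-g\}\leq e(\MMM)\leq r$.
\end{corollary}

\begin{proof}
Distinct ergodic measures are mutually singular, so $e(\MMM)\leq r$. A uniquely ergodic direction gives $e(\MMM)\geq1$. Suppose that exactly $k$ vertices of the simplex in Theorem \ref{thm.main} are ergodic. Each of the others has at least two ergodic components, and different vertices share none. Hence $k+2(r-k)\leq g$.
\end{proof}

The next statement applies to each component separately and does not use the classification of components. For whole strata, see \cite{BCH}.

\begin{corollary}\label{cor.quad}
Consider a component of a stratum of non-square quadratic differentials of genus $g$, with $n$ singularities of odd order, poles included. The largest number of projectively distinct ergodic transverse measures of a vertical foliation without saddle connections in this component is $g-1+n/2$.
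\end{corollary}

\begin{proof}
The orientation double covers, with the preimages of the singularities marked, form an orbit closure. Let $\iota$ be the deck involution. Then $p(V)$ is the $(-1)$-eigenspace of $\iota$ in $H^1(X;\RR)$, which has dimension $2g-2+n$. We have $[\iota_*\mu]=-\iota^*[\mu]$. So by Katok's theorem, $\mu$ is tangent exactly when $\iota_*\mu=\mu$. Such measures are the lifts of the transverse measures of the quotient, and Theorem \ref{thm.main} applies.
\end{proof}

\subsection{Packets}

\begin{defn}
A \term{packet} on $X_\lambda\in\MMM$ is a nonzero vector
$$u=\sum_C w_C[c_C]\in V,\qquad w_C>0,$$
where $C$ ranges over some pairwise equivalent vertical cylinders, such that every vector of $V$ in the span of these $[c_C]$ is a multiple of $u$. Its \term{statistic} $\nu(u)$ is the shift-invariant probability measure on $\AAA^\NN$ that gives mass proportional to $w_C|c_C|$ to the periodic orbit of $c_C$.
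\end{defn}

Every equivalence class contains a packet. Indeed, the nonnegative combinations of its vectors $[c_C]$ that lie in $V$ form a polyhedral cone. This cone is nonzero by Wright's theorem, and any extreme ray of it is spanned by a packet.

On $V$, the functional $\pair u\cdot$ is a positive multiple of $\pair{[c_C]}\cdot$ for each cylinder $C$ of $u$. So a small deformation $\eta\in V$ with $\pair u\eta=0$ keeps all these cylinders vertical. One with $\pair u\eta\neq0$ tilts them all to the same side.

\begin{defn}
A surface $X_\lambda\in\MMM$ with packets $u_1,\dots,u_r$ is \term{Lagrangian} if $p(u_1),\dots,p(u_r)$ are linearly independent.
\end{defn}

Vertical cores are disjoint, so $\pair{u_i}{u_j}=0$. The $p(u_i)$ therefore span a Lagrangian subspace $L$ of $p(V)$. Wright's theorem shows that a Lagrangian surface exists. We choose the coordinates of Section \ref{sec.IET} on one such surface and keep them for the rest of the section.

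The following lemma adapts Wright's proof of complete periodicity in rank one \cite{Wri}.

\begin{lem}\label{lem.periodic}
A Lagrangian surface is vertically periodic.
\end{lem}

\begin{proof}
The real part $\lambda$ lies in $V$ and is orthogonal to every $u_i$, so $p(\lambda)\in L$. By Smillie and Weiss, there are vertical shears $X_n$ of the surface that converge to a vertically periodic surface $X_\infty$. These shears preserve the real part, as well as the circumferences and widths of vertical cylinders. So the cylinders of the packets converge into vertical cylinders of $X_\infty$.

For large $n$, each vertical cylinder of $X_\infty$ persists on $X_n$. Its core has zero intersection with the cores of the packets, so every class in $L$ vanishes on it. In particular $p(\lambda)$ vanishes on it, and the cylinder is vertical on $X_n$. Thus vertical cylinders fill a proportion of $X_n$ that tends to $1$. This proportion does not depend on $n$, so it equals $1$.
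\end{proof}

\subsection{Renewing a Packet}

For a Lagrangian surface $X_\lambda$ and an index $i$, let
$$W_i=\{\eta\in V:\pair{u_k}\eta=0\text{ for all }k\neq i\}.$$
Choose $\eta_i\in W_i$ with $\pair{u_i}{\eta_i}=1$. For $x\in V$, the vector $x-\sum_i\pair{u_i}x\eta_i$ lies in every $W_i$. Hence
\begin{equation}\label{eq.span}
W_1+\dots+W_r=V.
\end{equation}

Let $\eta\in W_i$ be small, with $\pair{u_i}\eta\neq0$. On $X_{\lambda+\eta}$ the other packets are still vertical. The cores $\gamma_C$ of the cylinders of $u_i$ have become closed transversals, all crossed in the same direction. The first return map $S$ to $\bigcup\gamma_C$ is an exchange of finitely many intervals. Each of these intervals reads a fixed word before it returns, which we call a \term{connecting word}.

\begin{lem}\label{lem.renew}
In this situation, let $U$ be a neighborhood of $\nu(u_i)$. There are arbitrarily large $t$ for which $X_{\lambda+\eta+tu_i}$ has a packet $u_i'$ such that:
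\begin{enumerate}
\item the surface is Lagrangian with the packets $u_i'$ and $u_k$, $k\neq i$;
\item $\nu(u_i')\in U$;
\item every connecting word has positive $\nu(u_i')$-measure, once a bounded number of letters read inside the cylinders of $u_i$ are removed from its ends.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u_i=\sum w_C[c_C]$. Adding $tu_i$ widens each $C$ by $tw_C$ and leaves the other packets alone. The return map becomes $S_t$, the composition of $S$ with a rotation of each $\gamma_C$ by $tw_C$. All the rotations have the same direction. Each crossing of $C$ now reads a factor of $c_C^\infty$ whose length tends to infinity with $t$.

Build a translation surface $Y$, possibly disconnected, as follows. For each $C$ take a horizontal cylinder of height $w_C$, whose circumference is the transverse length of $\gamma_C$. Glue the tops to the bottoms by $S$. The maps $S_t$ are then the return maps of the straight-line flows on $Y$ in the non-horizontal directions.

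Choose a large $t_0$ whose direction has no saddle connection on $Y$. Then $S_{t_0}$ is minimal on each component of $Y$. By compactness, for all $t$ near $t_0$, every orbit of $S_t$ visits every interval of $S$ in its component. By Masur's theorem, we can choose such a $t$ for which $S_t$ has an interval of periodic points. This gives a vertical cylinder $C'$ on $X_{\lambda+\eta+tu_i}$ that crosses some $\gamma_C$. All crossings have the same sign, so $\pair{[c_{C'}]}{u_i}\neq0$.

Let $u_i'$ be a packet in the equivalence class of $C'$. Since $u_i\in V$, every cylinder of this class pairs nontrivially with $u_i$, and so crosses some $\gamma_C$. Also $\pair{u_i'}{u_i}\neq0$, whereas $\pair{u_k}{u_i}=0$ for $k\neq i$. This proves (1).

The word of each cylinder of $u_i'$ consists of long factors of the words $c_C^\infty$, separated by words of bounded length. Let $\theta_C$ be the proportion of the mass of $u_i'$ that is spent in $C$. As $t_0\to\infty$, the measure $\nu(u_i')$ differs by $o(1)$ from the mixture of the periodic measures of the $c_C$ with weights $\theta_C$. The one-letter marginal of $\nu(u_i')$ lies in $V$. So for every limit point of the weights,
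$$\sum_C\theta_C\,[c_C]/|c_C|\in V.$$
By the definition of a packet, this vector is a multiple of $u_i$. The $[c_C]$ are independent, so the weights converge to those of $\nu(u_i)$. This proves (2).

The limiting weights are all positive. Hence, for large $t_0$, the cylinders of $u_i'$ meet every component of $Y$. By the choice of $t$, they pass through every interval of $S$, which proves (3).
\end{proof}

We call the passage from $X_\lambda$ to $X_{\lambda+\eta+tu_i}$ a \term{renewal} of $u_i$.

\subsection{Reading Every Word}

To obtain a minimal flow in the limit, we must make the packets visit the whole surface.

\begin{lem}\label{lem.words}
Let $n\geq1$. From any Lagrangian surface, finitely many renewals lead to one on which $(d-1)n+1$ words of length $n$ have positive measure for $\sum_i\nu(u_i)$. The total change in each statistic can be made arbitrarily small.
\end{lem}

\begin{proof}
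Call a vertical saddle connection short if its length is at most $R_n$. There are finitely many. A renewal with $\eta$ small and $t$ large creates no new short ones. Indeed, those that cross a core $\gamma_C$ are long, and the others are already present on $X_{\lambda+\eta}$.

A vertical saddle connection $\sigma$ defines a functional on $V$, which is nonzero because it is positive on $\tau$. By \eqref{eq.span}, it is nonzero on some $W_i$. Renewing $u_i$ with $\eta(\sigma)\neq0$ makes $\sigma$ non-vertical. After finitely many renewals there are no short saddle connections. From then on, $(d-1)n+1$ words of length $n$ occur.

Suppose that one of these words $v$ has measure zero for every $\nu(u_k)$. By Lemma \ref{lem.periodic}, it is read in a vertical cylinder $J$, which belongs to none of the packets. Let $u=\sum w_C[c_C]\in V$ be the vector given by Wright's theorem for the class of $J$. The class $p(u)$ is orthogonal to $L$, so
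\begin{equation}\label{eq.junk}
p(u)=\sum_k a_k\,p(u_k).
\end{equation}
Some $a_i$ is nonzero, because $\pair u\tau\neq0$. Take a small $\eta\in W_i$ with $\pair{u_i}\eta\neq0$. Then $\pair u\eta\neq0$. So on $X_{\lambda+\eta}$ the cores of the class of $J$ are closed transversals, all crossed in the same direction. Every leaf crossing the core of $J$ reads $v$ while inside $J$.

Let $\zeta$ be the class of Lebesgue measure restricted to the leaves of $X_{\lambda+\eta}$ that never cross a core of $u_i$. Then $\pair{u_i}\zeta=0$. For $k\neq i$ we have $\pair{u_k}\zeta=0$ as well, since the cores of $u_k$ are closed leaves. By \eqref{eq.junk}, $\pair u\zeta=0$. All the terms of this pairing have the same sign, so each vanishes.

Therefore almost every leaf through the core of $J$ also crosses a core of $u_i$. So $v$ is a factor of a connecting word, read outside the cylinders of $u_i$. Lemma \ref{lem.renew} gives a renewal after which $v$ has positive measure for $\nu(u_i')$. If $U$ is small, the words of length $n$ that had positive measure keep it. Repeating this step finitely many times completes the proof.
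\end{proof}

\subsection{The Limit Surface}\label{sec.limit}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Apply Lemma \ref{lem.words} successively for $n=1,2,\dots$. Let $\nu_i^{(n)}$ be the statistics at stage $n$, and $m_i^{(n)}\in V$ their one-letter marginals. The measures $\nu_1^{(n)},\dots,\nu_r^{(n)}$ have disjoint finite supports. So there are disjoint clopen sets $E_{i,n}$ with $\nu_i^{(n)}(E_{i,n})=1$.

We make the successive changes so small that each $\nu_i^{(n)}$ converges to a measure $\nu_i$, and so that for all $n$:
\begin{itemize}
\item every word of length $n$ with positive measure for $\sum_i\nu_i^{(n)}$ has positive measure for $\sum_i\nu_i$;
\item $\nu_i(E_{i,n})\geq1-2^{-n}$.
\end{itemize}
The second condition makes the $\nu_i$ mutually singular. Let $m_i\in V$ be the marginal of $\nu_i$, and put $m=\sum_i m_i$. The first condition for $n=1$ shows that $m$ is positive. Hence $X_m\in\MMM$.

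Widen the surface of stage $n$ by $s\sum_i m_i^{(n)}$, divide the widths by $s$, and let $s\to\infty$. By continuity of $P_\lambda$, the measure associated with the vector $\sum_i m_i^{(n)}$ is $\sum_i\nu_i^{(n)}$. Letting $n\to\infty$ gives
$$P_m=\nu_1+\dots+\nu_r.$$
So $(d-1)n+1$ words of length $n$ occur for $T_m$, for every $n$. Thus $T_m$ satisfies the Keane condition and is minimal. Each $\nu_i\leq P_m$ defines an invariant measure $\mu_i$ of the vertical flow, with class $m_i\in V$.

The classes $p(m_i)$ are independent, so they span a Lagrangian subspace of $p(V)$. By Katok's theorem, the class of any tangent measure is orthogonal to this subspace, and so lies in it. By injectivity, that measure is a linear combination of the $\mu_i$. The coefficients are nonnegative because the $\mu_i$ are mutually singular. Hence the tangent probability measures form the required simplex.

For density we argue as \cite{F11} does for Lagrangian periodic surfaces. The property just obtained depends only on the vertical foliation and $V$. It is therefore preserved by small changes of the imaginary part within $V$, by scaling, and by lower triangular matrices. A generic such change puts the surface outside the countably many smaller orbit closures. Its lower triangular orbit, together with scalings, is then dense in $\MMM$.
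\end{proof}

\section{Strata with Two Odd Singularities}\label{chap.odd}

\begin{thm}[Main Result]\label{thm.odd}
Let $\MMM$ be the locus of orientation double covers of a component of $\QQQ(a,b)$, where $a,b\geq-1$ are odd and $a+b=4r-4$ with $r\geq2$. Then $\MMM$ has rank $r$. If a minimal vertical flow in $\MMM$ has $r$ mutually singular tangent measures, then it has exactly $2r$ ergodic probability measures, and none of them is tangent.
\end{thm}

The rank was computed in the proof of Corollary \ref{cor.quad}. The rest follows from Lemmas \ref{lem.cycle} and \ref{lem.pairs}, and is proved in Section \ref{sec.orient}. The stratum $\QQQ(4r-3,-1)$ is nonempty for every $r\geq2$ \cite{MS}, so the theorem gives examples in every such rank.

\begin{corollary}
For these orbit closures, $e(\MMM)\leq r-1$.
\end{corollary}

\begin{exam}
The double covers of $\QQQ(5,-1)$ form the Prym locus in $\HHH(6)$. It has rank $2$ and $e=1$. The stratum $\HHH(2)$ also has rank $2$, but there $e=2$ by Corollary \ref{cor.bounds}.
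\end{exam}

\subsection{A Reversible Coding}

Fix $X\in\MMM$ as in the theorem. Let $\iota$ be the deck involution, and mark its two fixed points. Choose a cross-section of $X/\iota$ as in Section \ref{sec.IET}. Its preimage $I$ consists of two segments exchanged by $\iota$. Let $T$ be the return map to $I$, coded by $d$ rectangles. We regard invariant measures as probability measures on $I$, and write $\rho[w]$ for the measure of the set of points whose itinerary begins with $w$.

The involution permutes the rectangles and reverses the flow. So it sends each word $w$ to a word $\bar w$, obtained by reversing $w$ and permuting the letters, and $(\iota_*\rho)[w]=\rho[\bar w]$.

Close up each rectangle along $I$, using a fixed path when it joins the two segments. This gives each letter a homology class. Let $f(\alpha)$ be the projection of the class of $\alpha$ to the $(-1)$-eigenspace of $\iota$ in $H_1(X;\RR)$. Replacing $f(\alpha)$ by the average of $f(\alpha)$ and $f(\bar\alpha)$ does not change sums along closed leaves, so we may assume $f(\bar\alpha)=f(\alpha)$. Extend $f$ additively to words.

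The tangent measures are the $\iota$-invariant ones. They are the mixtures of the measures $\frac12(\rho+\iota_*\rho)$ with $\rho$ ergodic. By hypothesis and Theorem \ref{thm.main}, there are exactly $r$ of these. Choose corresponding ergodic measures $\rho_1,\dots,\rho_r$, and set $a_j=\int f\,d\rho_j$. These vectors are the asymptotic cycles of the symmetrized measures, so they are independent by Katok's theorem. We extend them to a basis and use the associated $\ell^1$ norm.

It suffices to prove that $\iota_*\rho_j\neq\rho_j$ for every $j$. By symmetry we treat $j=1$.

Let $\Gamma_M$ be the \term{Rauzy graph} whose vertices and edges are the words of lengths $M$ and $M+1$ that occur. An edge runs from its prefix to its suffix. The graph has at most $dM$ vertices and $d(M+1)$ edges, and its cycle space has dimension at most $d+1$. Such graphs are used to count ergodic measures in \cite{Bos,DF}.

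\begin{defn}
A vertex of $\Gamma_M$ is \term{$(j,\eps)$-typical} if each of its factors $w$ satisfies $\|f(w)-|w|a_j\|\leq\eps M$. Let $G_j(M,\eps)$ be the union of the directed cycles all of whose vertices are $(j,\eps)$-typical.
\end{defn}

These graphs are invariant under $w\mapsto\bar w$. For $\eps\leq1/10$ they are disjoint for different $j$. If $w$ is a word of length at least $M$ read along a path in $G_j(M,\eps)$, and $c$ is the cyclic word of a closed path there, then
\begin{equation}\label{eq.typ}
\|f(w)-|w|a_j\|\leq2\eps|w|,\qquad\|f(c)-|c|a_j\|\leq\eps|c|.
\end{equation}
To see this, cut $w$, or a high power of $c$, into pieces of length at most $M$.

\subsection{Typical Cycles}

The ergodic theorem puts almost every point on a typical path. We need it to lie on a typical cycle. The summability used below is similar in spirit to Sonin's theorem on nonhomogeneous Markov chains \cite{Son}.

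\begin{lem}\label{lem.cycle}
Fix $j$ and $\eps>0$. For $\rho_j$-almost every $x$ and all large powers $M$ of $2$, the edge of $\Gamma_M$ read by $x$ belongs to $G_j(M,\eps)$.
\end{lem}

\begin{proof}
Write $\rho=\rho_j$ and $B=\max_\alpha\|f(\alpha)\|$. Choose a power $K\geq2$ of $2$ with $4B/K<\eps/3$, and then $\beta>0$ with $(d+1)K\beta<\eps/3$. Put $m=M/K$. Let $F_m(x)$ be the average of $f$ over the first $m$ letters of $x$, and set
$$\delta_m=\int\|F_m-F_m\circ T^m\|_2^2\,d\rho,$$
where $\|\cdot\|_2$ is a Euclidean norm. By the parallelogram law,
$$\delta_m=4\int\|F_m\|_2^2\,d\rho-4\int\|F_{2m}\|_2^2\,d\rho.$$
So $\delta_m$ is summable over the powers of $2$.

Call an edge $w$ \term{rough} if the averages of $f$ over its first two blocks of length $m$ differ by more than $\beta$. Let $\kappa=\min\{1,\beta/8B\}$. A rough edge has no period of length at most $\kappa m$, since such a period would make the two averages differ by at most $2B\kappa$. The sets $T^{-k}[w]$, $0\leq k\leq\kappa m$, are therefore disjoint. On each of them, $\|F_m-F_m\circ T^m\|\geq\beta/2$. Hence
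\begin{equation}\label{eq.rough}
\rho[w]\leq C\delta_m/m\qquad\text{for every rough edge }w,
\end{equation}
with $C$ independent of $m$.

The weights $\rho[w]$ form a circulation on $\Gamma_M$. It is a nonnegative combination of at most $d+1$ simple directed cycles. So every edge $w$ lies on a simple cycle whose edges all have weight at least $\rho[w]/(d+1)$. If every simple cycle through $w$ contains a rough edge, then \eqref{eq.rough} gives $\rho[w]\leq(d+1)C\delta_m/m$. The total weight of such edges is $O(\delta_m)$.

By the Borel--Cantelli lemma, for almost every $x$ and all large $M$, the edge read by $x$ lies on a simple cycle without rough edges. This cycle has length at most $dM$. Cut its periodic word into blocks of length $m$, beginning at the edge of $x$. All vertices of the cycle are read within the first $(d+1)K$ blocks. The averages over these blocks are within $(d+1)K\beta$ of $F_m(x)$. So every factor $w$ of such a vertex satisfies
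$$\|f(w)-|w|a_j\|\leq M\bigl((d+1)K\beta+\|F_m(x)-a_j\|\bigr)+4Bm.$$
Since $F_m(x)\to a_j$ almost surely, this is at most $\eps M$ for large $M$.
\end{proof}

\subsection{Transposed Pairs}

The next lemma is the only place where we use that there are just two singularities. For $\QQQ(5,-1)$, the cylinder diagrams that appear in it were listed by Lanneau and Nguyen \cite{LN}.

\begin{lem}\label{lem.pairs}
Let $0<\eps\leq1/10$. For all large powers $M$ of $2$, the graph $G_1(M,\eps)$ has exactly two connected components, and they are exchanged by $w\mapsto\bar w$.
\end{lem}

\begin{proof}
By Lemma \ref{lem.cycle}, each $G_j=G_j(M,\eps)$ is nonempty. Give each edge of $\Gamma_M$ a weight equal to the number of simple directed cycles of $\bigcup_jG_j$ through it. This is an integer circulation, invariant under $w\mapsto\bar w$. Give each rectangle the total weight of the edges that begin with its letter. These widths are positive, because by minimality every long word contains every letter.

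We obtain a vertically periodic surface $X'$ with an involution $\iota$, such that $X'/\iota\in\QQQ(a,b)$. On $X'$, each edge is read on a set whose length is its weight. For a positive circulation, one sees this by cutting $X$ into thinner rectangles indexed by the edges and rescaling them. Our case follows by continuity. Thus each cylinder of $X'$ reads a closed path in one of the $G_j$, and these paths cover all the $G_j$.

Consider the graph $\Delta$ of vertical saddle connections of $X'/\iota$. Both singularities have an odd number of prongs, so they lie in the same component. Hence $\Delta$ is connected, with $2$ vertices and $(a+b+4)/2=2r$ edges. Suppose that $X'/\iota$ has $k$ cylinders. Their boundary circles are the $2k$ faces of the ribbon graph $\Delta$. If $\Delta$ has genus $h$, then
$$2-2r+2k=2-2h,$$
so $k=r-h$. Each $G_j$ accounts for at least one cylinder. Therefore $k=r$, the graph $\Delta$ is planar, and each $G_j$ accounts for exactly one cylinder $C_j$. This cylinder lifts to a pair $A_j,\iota A_j$, reading cyclic words $c_j$ and $\bar c_j$. So $G_1$ is the union of the closed paths of $c_1$ and $\bar c_1$. It remains to show that these paths are disjoint.

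Suppose that they share a vertex $v$. The points of $I$ in $X'$ whose itinerary begins with $v$ form an interval. It is filled by $A_1$ and $\iota A_1$, and it meets both. So at some interior point the two cylinders are adjacent. The leaf through that point is a saddle connection between $A_1$ and $\iota A_1$. It reads a word $w$ containing $v$, so $|w|\geq M$.

The involution exchanges left and right. The image $\sigma$ of this saddle connection in $\Delta$ therefore has the same boundary circle of $C_1$ on both sides. That circle runs along $\sigma$ twice, so
\begin{equation}\label{eq.half}
2|w|\leq|c_1|+O(1).
\end{equation}
Here and below, $O(1)$ is independent of $M$.

In a planar graph, an edge with the same face on both sides is a bridge. So $\sigma$ joins the two vertices, and all other edges are loops. Each loop separates the plane. We can therefore give the faces signs so that the two sides of every loop have opposite signs, and the face containing $\sigma$ has sign $+1$.

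For an edge or a core curve $\gamma$ of $X'/\iota$, let $\hat\gamma$ be the sum of its two lifts, oriented upward. This is a cycle in the $(-1)$-eigenspace. For each face, the sum of $\hat\gamma$ over its boundary edges is homologous to the lifted core of its cylinder. Add these relations with the chosen signs. The loops cancel, and $\hat\sigma$ appears twice. Each cylinder has two faces, so its core appears with coefficient $0$ or $\pm2$. We conclude that
$$f(w)=\sum_{j=1}^r s_jf(c_j)+O(1),\qquad s_j\in\{-1,0,1\}.$$
By \eqref{eq.typ} and our choice of norm,
$$\bigl||w|-s_1|c_1|\bigr|+\sum_{j\geq2}|s_j||c_j|\;\leq\;2\eps|w|+\eps\sum_{j\geq1}|s_j||c_j|+O(1).$$
For each of the three values of $s_1$, \eqref{eq.half} shows that the first term on the left is at least $\frac13(|w|+|s_1||c_1|)-O(1)$. Since $2\eps<\frac13$, it follows that $|w|=O(1)$. For large $M$ this contradicts $|w|\geq M$.
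\end{proof}

\subsection{Separating the Two Sheets}\label{sec.orient}

\begin{proof}[Proof of Theorem \ref{thm.odd}]
Let $M$ range over large powers of $2$. By Lemma \ref{lem.pairs}, we may write
$$G_1(M,1/10)=D_M^+\sqcup D_M^-,\qquad G_1(M,1/20)=E_M^+\sqcup E_M^-,$$
where the pieces are connected, each pair is exchanged by $w\mapsto\bar w$, and $E_M^\pm\subseteq D_M^\pm$.

A factor of length $M$ of a $(1,1/20)$-typical vertex of $\Gamma_{2M}$ is $(1,1/10)$-typical. So all such factors of the vertices of $E_{2M}^+$ lie in a single component of $G_1(M,1/10)$. We choose the signs inductively so that this component is $D_M^+$. By symmetry, the factors of the vertices of $E_{2M}^-$ then lie in $D_M^-$.

By Lemma \ref{lem.cycle}, for $\rho_1$-almost every $x$ and all large $M$, the edge read by $x$ lies in $E_M^+$ or in $E_M^-$. By our choice of signs, the sign at level $2M$ equals the sign at level $M$. It therefore has an eventual value $s(x)$. The edge read by $x$ ends at the vertex read by $Tx$, so $s(Tx)=s(x)$ almost surely.

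By ergodicity, $s$ is almost surely constant, say equal to $+$. The $\rho_1$-measure of the vertices of $E_M^+$ then tends to $1$, and that of $E_M^-$ tends to $0$. If $\iota_*\rho_1=\rho_1$, these two measures would be equal. Hence $\iota_*\rho_1\neq\rho_1$.

The same holds for every $\rho_j$. So the ergodic measures are the $2r$ distinct measures $\rho_j$ and $\iota_*\rho_j$, and none of them is tangent.
\end{proof}

\end{document}
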